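# Beating One Half for Two-Stage Stochastic Matching by Dependent Rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-stage stochastic maximum-weight matching problem of Kong and Schaefer (2006). A planner commits to a matching under known edge weights, observes a second, random set of weights, and then matches the vertices that remain. Solving the better of the two stages alone gives a $1/2$-approximation. To our knowledge, no better constant was known, even for bipartite graphs.

We give a polynomial-time $32/41\approx0.780$-approximation for bipartite graphs. The algorithm rounds the natural linear relaxation, whose integrality gap we show to be at most $91/115\approx0.791$, so the rounding is nearly the best possible. The analysis rests on the fact that dependent rounding correlates vertices favorably both within and across the two sides of the graph. For general graphs we obtain a $70/127\approx0.551$-approximation. Both results hold for arbitrarily correlated weights. They extend, with vanishing additive loss, to distributions that can only be sampled.

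## 1. Introduction

A matching platform must repeatedly decide which pairs to commit now and which participants to hold back. A dispatcher can assign a driver to a rider immediately, or keep both waiting in the hope of better assignments. Waiting is risky on both sides, because a later match is possible only if *both* of its participants are still free.

Kong and Schaefer (2006) introduced the basic two-stage model of this decision. Each edge of a graph has a known first-stage weight and a random second-stage weight. The planner chooses a matching, sees the second-stage weights, and extends the matching. The problem is NP-hard, and the following approaches have been developed.

1. **Using a single stage.** Either take the best first-stage matching, or match nothing and wait. The better option is a $1/2$-approximation, and this analysis is tight (Kong and Schaefer 2006).
2. **Exploiting small parameters.** Escoffier et al. (2010) obtain the ratio $\max\{K/(2K-1),\,\Delta/(2\Delta-1)\}$ with $K$ scenarios and maximum degree $\Delta$. This tends to $1/2$ as the parameters grow. They also prove APX-hardness in bipartite graphs.
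3. **Restricting one side.** Suppose the graph is bipartite and each vertex on one side is available in only one of the stages. Pollner et al. (2025) then obtain $2\sqrt2-2\approx0.828$, which matches the integrality gap. In this model a second-stage edge depends on the first stage through only one endpoint.

This leaves open whether the original problem admits any constant ratio above $1/2$. We show that it does, in every graph.

### 1.1. Theoretical Results and Techniques

Our starting point is the method that Epstein and Ma (2024) developed for placing inventory ahead of a matching problem. They optimize a relaxation with one offline linear program per scenario, and round its first stage with the algorithm of Gandhi et al. (2006). They then round each scenario's solution conditionally on the outcome, using the correlation properties of the first rounding. We carry this plan over to a problem in which the first stage consumes both endpoints of the second-stage edges.

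The core of the argument is in **Section 3**. Inventory placement needs only negative correlation, because warehouses are substitutes. Here, vertices on the same side are substitutes, while vertices on opposite sides are complements. Dependent rounding produces the right sign in both cases, so it is at least as good as freeing vertices independently (Lemma 1). We then construct a second-stage matching on an independent random vertex set, one star at a time. Each star loses at most a fixed amount (Lemma 3). These losses can be charged to the policy that skips the first stage.

In **Section 4** we deduce the $32/41$-approximation (Theorem 2). We show that no algorithm can guarantee more than $91/115$ of the relaxation (Lemma 5), and we treat sample access (Theorem 3). In **Section 5** we extend the second-stage analysis to graphs with odd cycles and obtain the ratio $70/127$ (Theorem 4).

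Table 1 summarizes the results. We do not determine the exact integrality gap or the best ratio achievable in polynomial time.

| Graph | Previous constant | This paper | Upper bound on the integrality gap |
|---|---|---|---|
| Bipartite | $1/2$ | $32/41\approx0.780$ (∗) | $91/115\approx0.791$ (∗) |
| General | $1/2$ | $70/127\approx0.551$ (∗) | $2/3$ (a triangle) |

*Table 1. Guarantees for two-stage stochastic matching. The new results are marked (∗).*

### 1.2. Further Related Work

**Matching in stages.** Feng et al. (2021) study two batches of demand served by a fixed supply. The closest work to ours is Pollner et al. (2025), which combines a scaled-down first stage with dependent rounding and negative association. We borrow the scaling, and our star-by-star analysis is in the spirit of theirs. Lemma 5 shows that their ratio cannot be obtained from the relaxation once both sides can wait. Lee and Singla (2017) study unweighted edges that arrive in adversarial batches. Katriel et al. (2008) study a two-stage minimization problem.

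**Rounding tools.** Convexity along a rounding step is the pipage argument of Ageev and Sviridenko (2004) and Calinescu et al. (2011). The signs of the interactions between vertices are due to Shapley (1962). Our removal of stars is a calibrated form of the leaf removal of Karp and Sipser (1981). The independent rounding in Section 5 resembles that of Trevisan (1998) for conjunctive constraints.

## 2. Problem Statement

We are given a graph $G=(V,E)$ with $n$ vertices, first-stage weights $c\in\mathbb R_{\ge0}^E$, and a distribution over second-stage weights $w\in\mathbb R_{\ge0}^E$. Except in Section 4.2, this distribution is an explicit list of scenarios with their probabilities. For a vector $s$ on the edges, the *load* of a vertex is $s(v)=\sum_{e\ni v}s_e$.

**First stage problem – Commitment.** The planner chooses a matching $M$ and collects $c(M)$. The vertices $V(M)$ covered by $M$ leave the graph.

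**Second stage problem – Recourse.** The planner observes $w$ and matches the remaining vertices. Let $\Phi_w(U)$ be the maximum $w$-weight of a matching in the induced graph $G[U]$. It is nondecreasing in $U$ and computable in polynomial time. The goal is to maximize
$$\mathsf{VAL}(M)=c(M)+\mathbb E_w\big[\Phi_w(V\setminus V(M))\big],$$
and $\mathsf{OPT}$ denotes the maximum.

For capacities $b\in\mathbb R^V_{\ge0}$, define the offline linear program
$$\Lambda_w(b)=\max\{w\cdot s:\ s\ge0,\ s(v)\le b_v\ \ \forall v\in V\}.$$
A *fractional matching* is a vector $x\ge0$ with $x(v)\le1$ for all $v$. Its *spare capacities* are $a_v=1-x(v)$. The natural relaxation is
$$\mathsf{LP}=\max_{x\text{ fractional matching}}\ c\cdot x+\mathbb E_w[\Lambda_w(a)]. \tag{1}$$
This is a linear program of polynomial size, and $\mathsf{LP}\ge\mathsf{OPT}$.

Throughout, $\nu(H)$ is the maximum number of edges in a matching of $H$. For $g\in[0,1]^V$, the random set $F_g$ contains each vertex $v$ independently with probability $g_v$. We fix
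$$\tau=\tfrac19,\qquad \rho=\tfrac5{36},\qquad\text{so that }\tau+\rho=\tfrac14,$$
and write $\tau+b$ for the vector with entries $\tau+b_v$.

## 3. Rounding the Offline Relaxation

Given a fractional matching $x$ in a bipartite graph, our procedure is the following.

1. With probability $5/41$, return the empty matching.
2. Otherwise, apply the dependent rounding of Gandhi et al. (2006) to $\tfrac89x$.

The procedure does not look at the weights, so its guarantee holds in every scenario.

**Theorem 1.** *Let $x$ be a fractional matching in a bipartite graph, with spare capacities $a$. The procedure returns a matching $M$ with $\mathbb P(e\in M)=\frac{32}{41}x_e$ for every edge $e$. For every $w\ge0$,*
$$\mathbb E\big[\Phi_w(V\setminus V(M))\big]\ \ge\ \tfrac{32}{41}\,\Lambda_w(a).$$

Three simpler procedures show why each ingredient is present.

1. **Arbitrary decomposition.** One could sample from any distribution over matchings with marginals $x$. Two vertices with spare capacity $1/2$ might then never be free together, although the relaxation uses half of the edge between them.
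2. **No scaling.** Two vertices that are independently free with probability $a$ are both free with probability $a^2$. This is a vanishing fraction of the value $a$ that the relaxation assigns to their edge.
3. **Scaling alone.** After scaling $x$ by $q$, that probability becomes $(1-q+qa)^2$. It is at least $qa$ for all $a$ only if $q\le3/4$. The empty matching is what takes us past $3/4$.

We analyze the first stage in Section 3.1 and the second stage in Section 3.2.

### 3.1. Rounding the First Stage

Dependent rounding repeats the following step while some edge has a fractional value. If the fractional edges contain a cycle, let $P$ be that cycle. Otherwise let $P$ be a maximal path of fractional edges. Let $\delta$ alternate between $+1$ and $-1$ along $P$ and vanish elsewhere. Replace $x$ by $x+\theta\delta$, where $\theta$ is one of the two extreme values that keep all entries in $[0,1]$, chosen at random so that $\mathbb E[\theta]=0$.

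A step changes loads only at the two ends of a path. Ends on the same side move in opposite directions, and ends on opposite sides move in the same direction. These are the correlations that the second stage needs.

**Lemma 1.** *Let $x$ be a fractional matching in a bipartite graph, and let $g_v=1-x(v)$. Dependent rounding returns, in polynomial time, a matching $M$ with marginals $x$. For every $w\ge0$,*
$$\mathbb E\big[\Phi_w(V\setminus V(M))\big]\ \ge\ \mathbb E\big[\Phi_w(F_g)\big].$$

The proof is in Appendix A.1.

### 3.2. Rounding the Second Stage

By Lemma 1, we may treat the vertices as independently free. Scaling gives each vertex an extra probability $\tau$ of being free, beyond its load. The main estimate is the following.

**Lemma 2.** *Let $G$ be bipartite and $b\in[0,1-\tau]^V$. For every $w\ge0$,*
$$\mathbb E\big[\Phi_w(F_{\tau+b})\big]+\rho\,\Phi_w(V)\ \ge\ \Lambda_w(b).$$

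We begin with unit weights. Let $H$ be any graph, and let $s\ge0$ be a vector on its edges with loads at most $1-\tau$. Write $s(H)=\sum_e s_e$. Define the *deficit*
$$D(H,s)=s(H)-\mathbb E\big[\nu(H[F])\big],$$
where $F$ contains each vertex $v$ independently with probability $\tau+s(v)$. When $H'$ is a subgraph of $H$, the deficit $D(H',s)$ refers to the restriction of $s$ to $H'$, with its own loads. A vertex is *pendant* if it has degree one.

**Lemma 3.** *Let $v$ be a vertex of $H$ with $j\le2$ non-pendant neighbors. Let $H'$ be obtained by deleting $v$ and its pendant neighbors. Then*
$$D(H,s)\le D(H',s)+\begin{cases}\rho&\text{if }j\le1,\\ 1/5&\text{if }j=2.\end{cases}$$
*Consequently, every forest $H$ satisfies $D(H,s)\le\rho\,\nu(H)$.*

The proof, in Appendix A.2, matches $v$ to a pendant neighbor whenever possible. It uses any other neighbor with probability at most the value of the connecting edge. That neighbor therefore keeps its extra probability $\tau$ for the rest of the graph. The case $j=2$ is needed only in Section 5.

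Next we reduce general weights to counting. For $S\subseteq V$, let $r_S(H)$ be the largest number of vertices of $S$ that one matching of $H$ can cover.

**Lemma 4.** *Let $G$ be any graph, let $b\in\mathbb R_{\ge0}^V$ and $\beta\ge0$, and let $F$ be a random vertex set. Suppose that*
$$\mathbb E\big[r_S(H[F])\big]+\beta\,r_S(H)\ \ge\ \sum_{v\in S}s(v) \tag{2}$$
*for every $S\subseteq V$, every subgraph $H$, and every $s\ge0$ on the edges of $H$ with $s(v)\le b_v$ for all $v$. Then $\mathbb E[\Phi_w(F)]+\beta\,\Phi_w(V)\ge\Lambda_w(b)$ for every $w\ge0$.*

We prove Lemma 4 in Appendix A.3, and combine it with Lemma 3 to prove Lemma 2 in Appendix A.4.

*Proof of Theorem 1.* The marginals are $\frac{36}{41}\cdot\frac89x_e=\frac{32}{41}x_e$. The vector $\frac89x$ leaves capacity $1-\frac89x(v)=\tau+\frac89a_v$ at each vertex $v$. Lemmas 1 and 2 give
$$\mathbb E\big[\Phi_w(V\setminus V(M))\big]\ \ge\ \tfrac{36}{41}\Big(\mathbb E\big[\Phi_w(F_{\tau+\frac89a})\big]+\tfrac5{36}\Phi_w(V)\Big)\ \ge\ \tfrac{36}{41}\Lambda_w\big(\tfrac89a\big)=\tfrac{32}{41}\Lambda_w(a).\qquad\square$$

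## 4. Approximating the Two-Stage Problem

### 4.1. Approximation for Bipartite Graphs

The algorithm solves (1) and rounds an optimal $x$ as in Section 3. After observing $w$, it takes a maximum-weight matching of the free vertices. Averaging Theorem 1 over the scenarios gives our main result.

**Theorem 2.** *In bipartite graphs, a randomized polynomial-time algorithm returns a matching $M$ with*
$$\mathbb E[\mathsf{VAL}(M)]\ \ge\ \tfrac{32}{41}\,\mathsf{LP}\ \ge\ \tfrac{32}{41}\,\mathsf{OPT}.$$

This also improves on the ratio of Escoffier et al. (2010) whenever $K,\Delta\ge2$. The relaxation allows little further improvement.

**Lemma 5.** *There is a family of bipartite instances with $\mathsf{OPT}/\mathsf{LP}\le\frac{91}{115}+o(1)$.*

The instances, given in Appendix A.5, mix single-edge scenarios with star scenarios. The former reward an all-or-nothing first stage, and the latter reward scaling.

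### 4.2. Sample Average Approximation

Suppose that the distribution of $w$ can only be sampled, and that all second-stage weights lie in $[0,W]$. We run the algorithm on the empirical distribution of $N$ independent samples. As in Epstein and Ma (2024), a uniform convergence bound preserves the approximation ratio.

**Theorem 3.** *Consider an $\alpha$-approximation algorithm for explicitly listed scenarios. When run on $N=\lceil n^3W^2/\varepsilon^2\rceil$ samples, it returns $M$ with $\mathbb E[\mathsf{VAL}(M)]\ge\alpha\,\mathsf{OPT}-\varepsilon$.*

The proof is in Appendix A.6.

## 5. Extension to General Graphs

In a general graph there are no sides, and Lemma 1 is unavailable. We instead assign vertices to the two stages independently, and apply the second-stage analysis to both. The analysis survives odd cycles with a larger constant,
$$\rho'=\rho+\tfrac1{15}=\tfrac{37}{180}.$$

**Lemma 6.** *Let $G$ be any graph and $b\in[0,\frac79]^V$. For every $w\ge0$,*
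$$\mathbb E\big[\Phi_w(F_{\tau+b})\big]+\rho'\,\Phi_w(V)\ \ge\ \Lambda_w(b).$$

The proof is in Appendix B. Given an optimal solution $x$ of (1) with spare capacities $a$, the algorithm makes one of three choices.

1. With probability $90/127$, draw $F=F_{\tau+\frac79a}$ and return a maximum $c$-weight matching of $G[V\setminus F]$.
2. With probability $37/254$, return a maximum $c$-weight matching of $G$.
3. With probability $37/254$, return the empty matching.

**Theorem 4.** *In every graph, this polynomial-time algorithm returns a matching $M$ with*
$$\mathbb E[\mathsf{VAL}(M)]\ \ge\ \tfrac{70}{127}\,\mathsf{LP}\ \ge\ \tfrac{70}{127}\,\mathsf{OPT}.$$

*Proof.* Note that $\frac{37}{254}=\frac{90}{127}\rho'$. The set $V\setminus F$ contains each vertex $v$ independently with probability
$$1-\tau-\tfrac79a_v=\tau+\tfrac79x(v).$$
Apply Lemma 6 with weights $c$ and capacities $\frac79x(v)$, for which $\frac79x$ is feasible. Choices 1 and 2 then give an expected first-stage weight of at least $\frac{90}{127}\cdot\frac79\,c\cdot x$.

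Under choice 1, all vertices of $F$ remain free. Apply Lemma 6 with weights $w$ and capacities $\frac79a$. Choices 1 and 3 then give an expected second-stage weight of at least $\frac{90}{127}\cdot\frac79\Lambda_w(a)$ in each scenario. Adding the two stages proves the theorem. $\square$

## Appendix A. Proofs of Sections 3 and 4

### A.1. Proof of Lemma 1

We drop the subscript $w$, and first recall Shapley's inequalities with a proof.

**Claim 1** (Shapley 1962). *Let $G$ be bipartite, let $U\subseteq V$, and let $u,v\notin U$ be distinct. The quantity*
$$\Phi(U+u+v)-\Phi(U+u)-\Phi(U+v)+\Phi(U)$$
*is nonpositive if $u$ and $v$ lie on the same side, and nonnegative otherwise.*

*Proof.* Suppose $u$ and $v$ lie on the same side. Take optimal matchings $M$ for $U+u+v$ and $M'$ for $U$. The component $P$ of $u$ in $M\triangle M'$ is a path, possibly trivial, that starts at $u$ with an edge of $M$. If $P$ contained $v$, it would end there with an edge of $M$. Its length would then be odd, which is impossible. Exchanging the edges of $P$ between $M$ and $M'$ thus gives matchings inside $U+v$ and $U+u$ with the same total weight.

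Suppose $u$ and $v$ lie on opposite sides. Take $M$ optimal for $U+u$ and $M'$ optimal for $U+v$, and define $P$ as before. If $P$ contained $v$, it would end there with an edge of $M'$. Its length would then be even, which is impossible. The exchange now gives matchings inside $U$ and $U+u+v$. $\square$

*Proof of Lemma 1.* Each step preserves the expectation of $x$ and makes at least one more edge integral. Cycles are even, so a cycle step changes no load. A path step changes only the loads of the two ends $u$ and $v$.

By maximality, each end has exactly one fractional edge. It has no edge of value $1$, since its load is at most $1$. Its load therefore equals the value of its path edge and stays in $[0,1]$. Hence the procedure ends, after at most $|E|$ steps, in a matching with the stated marginals.

Let $\Psi(g)=\mathbb E[\Phi(F_g)]$, a multilinear function, and track $g=1-x(\cdot)$ during the procedure. The derivative $\partial_u\partial_v\Psi$ is an average of the quantities in Claim 1. There are two cases for a path step.

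- If the path has odd length, then $u$ and $v$ lie on opposite sides, and $g$ moves along $\mathbf 1_u+\mathbf 1_v$. The second derivative of $\Psi$ in this direction is $2\partial_u\partial_v\Psi\ge0$.
- If the path has even length, then $u$ and $v$ lie on the same side, and $g$ moves along $\mathbf 1_u-\mathbf 1_v$. The second derivative is $-2\partial_u\partial_v\Psi\ge0$.

By Jensen's inequality, no step decreases $\mathbb E[\Psi(g)]$. At termination, $\Psi(g)=\Phi(V\setminus V(M))$. $\square$

### A.2. Proof of Lemma 3

Write $g_u=\tau+s(u)$ for every vertex $u$. Let $C$ be the set of pendant neighbors of $v$, and put
$$\sigma=\sum_{u\in C}s_{vu},\qquad \Pi=\prod_{u\in C}(1-\tau-s_{vu}).$$
Let $u_1,u_2$ be the other neighbors of $v$, and let $s_i=s_{vu_i}$. If $u_i$ does not exist, set $s_i=0$. When $j=1$, the existing neighbor is $u_1$. Thus $g_v=\tau+\sigma+s_1+s_2$.

Let $\mathcal A$ be the event that $v\in F$ and $C\cap F=\emptyset$. It has probability $g_v\Pi$. We set neighbors aside for $v$ using two independent coins.

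- The vertex $u_1$ is *taken* if $\mathcal A$ occurs, $u_1\in F$, and the first coin succeeds. The coin is biased so that this happens with probability $z=\min\{s_1,\ g_v\Pi g_{u_1}\}$. If $u_1$ does not exist, then $z=0$.
- The vertex $u_2$ is *taken* if $u_2\in F$ and the second coin succeeds. The coin is biased so that this happens with probability $s_2$.

Let $F'$ consist of the vertices of $H'$ that are in $F$ and are not taken. The events $\{u\in F'\}$ are independent, because they depend on disjoint sets of independent variables. Since $z\le s_1$, each vertex of $H'$ lies in $F'$ with probability at least $\tau$ plus its load in $H'$. Therefore
$$\mathbb E[\nu(H'[F'])]\ge s(H')-D(H',s).$$

If $v\in F$, we can match it to a vertex of $C\cap F$ or to a taken vertex, unless $\mathcal A$ occurs and no vertex is taken. This adds an edge, disjoint from $F'$, with probability $g_v-(g_v\Pi-z)(1-s_2)$. As $s(H)-s(H')=g_v-\tau$, we obtain
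$$D(H,s)-D(H',s)\ \le\ (g_v\Pi-z)(1-s_2)-\tau. \tag{3}$$

If $z=s_1$, then $g_v\Pi-z\le(\tau+\sigma+s_2)\Pi$. Otherwise,
$$g_v\Pi-z=g_v\Pi(1-g_{u_1})\le(\tau+\sigma+s_1+s_2)\,\Pi\,(1-\tau-s_1).$$
In either case, the product in (3) is at most an expression
$$Z=\Big(\tau+s_2+\sum_{i=1}^m t_i\Big)(1-s_2)\prod_{i=1}^m(1-\tau-t_i),$$
where $m\ge0$ and $t_i\in[0,1-\tau]$.

*Case $j\le1$.* Here $s_2=0$, and the other $m+1$ factors sum to $(8m+1)/9$. The AM–GM inequality gives
$$Z\le\Big(\frac{8m+1}{9m+9}\Big)^{m+1}.$$
For $m=0,\dots,4$, the right side equals $\frac19$, $\frac14$, $(\frac{17}{27})^3$, $(\frac{25}{36})^4$ and $(\frac{11}{15})^5$, each at most $\frac14$. For $m\ge5$, it is at most $e^{-(m+8)/9}\le e^{-13/9}<\frac14$. So (3) is at most $\frac14-\tau=\rho$.

*Case $j=2$.* The $m+2$ factors sum to $(8m+10)/9$, so
$$Z\le\Big(\frac{8m+10}{9m+18}\Big)^{m+2}.$$
For $m=0,1,2$, the right side equals $\frac{25}{81}$, $\frac8{27}$ and $(\frac{13}{18})^4$, each at most $\frac{25}{81}$. For $m\ge3$, it is at most $e^{-(m+8)/9}\le e^{-11/9}<\frac{25}{81}$. So (3) is at most $\frac{16}{81}<\frac15$.

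Finally, let $H$ be a forest. If it has no edges, then $D(H,s)=0$. Otherwise, root a nontrivial component and let $v$ be the parent of a deepest leaf. Then $C\ne\emptyset$ and $j\le1$, and $\nu(H')\le\nu(H)-1$. Induction gives $D(H,s)\le\rho\,\nu(H)$. $\square$

### A.3. Proof of Lemma 4

Let $s$ attain $\Lambda_w(b)$, and let $H$ be its support. Let $\pi\in\mathbb R_{\ge0}^V$ be an optimal dual solution. By complementary slackness, $w_{uv}=\pi_u+\pi_v$ on every edge of $H$. With $S_\theta=\{v:\pi_v>\theta\}$, it follows that
$$\Lambda_w(b)=\sum_v\pi_v\,s(v)=\int_0^\infty\sum_{v\in S_\theta}s(v)\,d\theta.$$

In any graph, the vertex sets that can be covered by a matching are the independent sets of a matroid (Edmonds and Fulkerson 1965). The sets $S_\theta$ are nested. By the greedy algorithm, for each $U\subseteq V$ a single matching of $H[U]$ covers $r_{S_\theta}(H[U])$ vertices of $S_\theta$ for all $\theta$ simultaneously. The weight of this matching is the sum of $\pi$ over the vertices it covers. Hence
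$$\Phi_w(U)\ \ge\ \int_0^\infty r_{S_\theta}(H[U])\,d\theta.$$
Apply this with $U=F$ and with $U=V$, and integrate (2) over $\theta$. $\square$

### A.4. Proof of Lemma 2

By Lemma 4, it suffices to prove (2) with $\beta=\rho$ and $F=F_{\tau+b}$ for bipartite $H$. Let $L$ and $R$ be the sides. Let $H_L$ consist of the edges of $H$ with an endpoint in $S\cap L$, and define $H_R$ in the same way.

Restrict $s$ to $H_L$. While its support contains a cycle, shift the values alternately up and down around the cycle until an edge vanishes. This preserves all loads and the total value. We end with a vector supported on a forest in $H_L$, with loads at most $b$ and total value $\sum_{v\in S\cap L}s(v)$. By Lemma 3 and the monotonicity of $\nu$,
$$\mathbb E[\nu(H_L[F])]+\rho\,\nu(H_L)\ \ge\ \sum_{v\in S\cap L}s(v).$$
The same holds for $R$.

We now use the theorem of Mendelsohn and Dulmage (1958). It states that if one matching covers $A\subseteq L$ and another covers $B\subseteq R$, then some matching covers $A\cup B$. Thus
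$$r_S(H[U])\ge\nu(H_L[U])+\nu(H_R[U])\qquad\text{for every }U\subseteq V.$$
Adding the inequalities for $L$ and $R$ gives (2). $\square$

### A.5. Proof of Lemma 5

For $i=1,2$, take a set $P_i$ of $4k$ vertices, a set $Q_i$ of $3k$ vertices, and a vertex $h_i$. One side of the graph is $P_1\cup Q_2\cup\{h_1\}$, and the other is $P_2\cup Q_1\cup\{h_2\}$. Every edge between $P_i$ and $Q_i$ has first-stage weight $14/k$. There are two kinds of scenario, each of total probability $1/2$.

- A uniformly random edge between $P_1$ and $P_2$ has weight $128$.
- For a uniformly random $i$, the edges from $h_i$ to three distinct, uniformly random vertices of $Q_i$ have weight $54$.

All other weights are zero.

Set $x_e=1/(6k)$ on the edges between $P_i$ and $Q_i$, for both $i$. This earns $56$ in the first stage. It leaves spare capacity $1/2$ on $P_i$, $1/3$ on $Q_i$, and $1$ on $h_i$. Hence
$$\mathsf{LP}\ge56+\tfrac12\cdot64+\tfrac12\cdot54=115.$$

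Now consider a first-stage matching. We may assume that it has no edges of weight zero. Suppose it has $2kq_i$ edges between $P_i$ and $Q_i$. Its value is
$$28(q_1+q_2)+64\Big(1-\frac{q_1}2\Big)\Big(1-\frac{q_2}2\Big)+\frac{27}2\sum_{i=1}^2\Big(1-\Big(\frac{2q_i}3\Big)^3\Big)+O(1/k).$$
Bound the product in the second term by the average of the two squares. Up to $O(1/k)$, the value is then at most the average over $i$ of
$$56q_i+64\Big(1-\frac{q_i}2\Big)^2+27-8q_i^3=91-8q_i(1-q_i)^2\le91.$$
Letting $k\to\infty$ proves the lemma. $\square$

### A.6. Proof of Theorem 3

A hat denotes a quantity computed from the empirical distribution. Let
$$\xi=\max_{U\subseteq V}\Big(\widehat{\mathbb E}_w[\Phi_w(U)]-\mathbb E_w[\Phi_w(U)]\Big).$$
There are $2^n$ sets $U$, and $\Phi_w(U)\in[0,nW/2]$. Hoeffding's lemma and the maximal inequality for sub-Gaussian variables give
$$\mathbb E[\xi]\le\frac{nW}2\sqrt{\frac{n\ln2}{2N}}\le\varepsilon.$$
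Every matching satisfies $\mathsf{VAL}(M)\ge\widehat{\mathsf{VAL}}(M)-\xi$. Also $\mathbb E[\widehat{\mathsf{OPT}}]\ge\mathsf{OPT}$, because $\widehat{\mathsf{VAL}}$ is unbiased at a fixed optimal matching. Therefore
$$\mathbb E[\mathsf{VAL}(M)]\ge\alpha\,\mathbb E[\widehat{\mathsf{OPT}}]-\varepsilon\ge\alpha\,\mathsf{OPT}-\varepsilon.\qquad\square$$

## Appendix B. Proof of Lemma 6

We first extend the bound on the deficit to graphs with one odd cycle.

**Claim 2.** *Suppose that $H$ has at most one cycle, that this cycle is odd, and that all loads are at most $7/9$. Then $D(H,s)\le\rho'\,\nu(H)$.*

*Proof.* We use induction on the number of edges. Forests are covered by Lemma 3.

If some vertex has a pendant neighbor and at most one non-pendant neighbor, apply Lemma 3 to it. This costs at most $\rho\le\rho'$ and reduces $\nu$ by at least one, so the induction applies.

Otherwise, ignoring isolated vertices, $H$ is a cycle with pendant vertices attached to it. If some cycle vertex has a pendant neighbor, apply Lemma 3 to it with $j=2$. This costs at most $1/5\le\rho'$, reduces $\nu$ by at least one, and leaves a forest.

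It remains to treat a cycle of odd length $k$, for which $\nu(H)=(k-1)/2$. If $k\ge7$, delete any vertex using Lemma 3. A path remains, so
$$D(H,s)\le\tfrac15+\rho\,\tfrac{k-1}2\le\big(\rho+\tfrac1{15}\big)\tfrac{k-1}2=\rho'\,\nu(H).$$

For $k\in\{3,5\}$, let $g_v=\tau+s(v)\in[\frac19,\frac89]$. Let $Y=|F|-2\nu(H[F])$ be the number of vertices of $F$ left unmatched. Since $\mathbb E|F|=k\tau+2s(H)$, we have
$$D(H,s)=\tfrac12\big(\mathbb E[Y]-k\tau\big).$$
We also have
$$\mathbb P(|F|\text{ is odd})=\tfrac12\Big(1-\prod_v(1-2g_v)\Big)\le\tfrac12\Big(1+\big(\tfrac79\big)^k\Big).$$

*Case $k=3$.* Here $Y$ is the indicator that $|F|$ is odd. So $\mathbb E[Y]<0.736$ and $D(H,s)<0.202<\rho'$.

*Case $k=5$.* Here $Y=1$ if $|F|$ is odd, $Y=2$ if $F$ is a pair of nonadjacent vertices, and $Y=0$ otherwise. Number the vertices cyclically. Then
$$\mathbb P(F=\{1,3\})=g_1g_3(1-g_2)(1-g_4)(1-g_5).$$
The five factors sum to $3-\tau-2s_{45}\le\frac{26}9$, so their product is at most $(\frac{26}{45})^5<0.065$. The same bound holds for all five nonadjacent pairs. Hence $\mathbb E[Y]<0.643+0.65$, and $D(H,s)<0.37<2\rho'$. $\square$

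*Proof of Lemma 6.* By Lemma 4, it suffices to prove (2) with $\beta=\rho'$ and $F=F_{\tau+b}$. Fix $H$, $s$ and $S$. Consider the nonnegative vectors on the edges of $H$ whose loads equal those of $s$ on $S$ and are at most those of $s$ elsewhere. Choose such a vector $\tilde s$ of minimal support, and call the support $\tilde H$.

No nonzero vector $\delta$ on the edges of $\tilde H$ has loads that are zero on $S$ and nonpositive elsewhere. Indeed, such a vector would have a negative entry, and moving $\tilde s$ along it would shrink the support.

In particular, the incidence vectors of the edges of $\tilde H$ are linearly independent. So each component of $\tilde H$ is either a tree or has exactly one cycle, and that cycle is odd. In the second case, the incidence matrix of the component is square and nonsingular. For any of its vertices $u$, some $\delta$ therefore has load $-1$ at $u$ and load $0$ elsewhere. It follows that every vertex of such a component belongs to $S$.

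Both sides of (2), applied to $(\tilde H,\tilde s)$, are additive over components.

- A tree component is bipartite. It satisfies (2) with $\beta=\rho\le\rho'$ by Appendix A.4.
- A component $T$ with a cycle lies inside $S$. Thus $r_S=2\nu$ on all its induced subgraphs, and its loads sum to $2\tilde s(T)$. Inequality (2) follows from Claim 2, because each vertex $v$ lies in $F$ with probability at least $\tau+\tilde s(v)$.

Finally, passing from $(\tilde H,\tilde s)$ back to $(H,s)$ cannot decrease the left side of (2), and it leaves the right side unchanged. $\square$
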